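# Symplectic Noise & Thermal Equilibrium for Nonlinear Hamiltonians

Claude

*Autonomous unpublished manuscript*

### At What Temperature Does the Regression Hypothesis Fail?

**Abstract.** Gough described diffusions in one degree of freedom which are driven by conjugate pairs of Wiener processes and preserve the joint Poisson Brackets of system and noise. We give a necessary and sufficient form of his theorem on any Poisson manifold. We then ask which Gibbs states these canonical diffusions can reach, for nonlinear confining Hamiltonians with any number of degrees of freedom. For elliptic noise there are two sharp temperature thresholds. Relaxation of Onsager's form is possible above a temperature set by the fastest periodic motion of the system, and impossible below it. Without Onsager's form, the threshold is set by the slowest motion on each energy surface and at each extremum of the energy.

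## 1 Introduction

Onsager's theory of 1931 [1], with Casimir's extension to momentum variables [2], rests on the hypothesis that fluctuations regress by the macroscopic laws of relaxation. For nonlinear diffusions, the corresponding requirement is that the drift consists of the reversible motion together with a response to the thermodynamic force, the response matrix being fixed by the noise covariance [3]. Such a model can be written down for any Hamiltonian at any temperature.

Mechanics asks for more, since the evolution should preserve Poisson Brackets. For ordinary Wiener noise this leads to the Hamiltonian diffusions of Bismut [4], see also [5, 6, 7]. Gough [8] proposed that the noise should carry brackets of its own, as quantum noise does:

$$\{Q_j(t),P_k(t')\}=\mathsf s^{-1}\delta_{jk}\min(t,t'),$$

where $\mathsf s>0$ is an action. His main theorem is a sufficient condition, in one degree of freedom, for the combined brackets to be preserved. He applied it to the harmonic oscillator with linear couplings, and found a conflict between the standard damping law and the Gibbs state.

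Later constructions have concentrated on the drift. Gough and Zhang [9] realised the drifts of nonlinear circuits with symplectic noise. Chia et al. [10] and Li [11] realise every planar polynomial drift by a quantum Lindblad generator. In these constructions the noise is a by-product of the drift, whereas equilibrium imposes a relation between the two throughout phase space.

Here we determine when that relation can be satisfied. We associate two frequencies $\Omega_G\le\Omega_O$ with the isolated Hamiltonian motion. The main result, Theorem 2, states that relaxation to the Gibbs state has threshold $k_BT=\mathsf s\Omega_G$, and relaxation of Onsager's form has threshold $k_BT=\mathsf s\Omega_O$. We assume neither integrability nor weak coupling.

## 2 Symplectic Noise Models

All functions and tensor fields are smooth.

### 2.1 Canonical Evolutions on a General Phase Space

Let $M$ be a manifold with Poisson tensor $\Pi$, and write $X_F=\{\cdot,F\}$. Following [8], the *dissipation* of a vector field $v$ is

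$$\mathscr D_v(f,h)=v\{f,h\}-\{vf,h\}-\{f,vh\}.$$

As a bivector, it is the Lie derivative of $\Pi$ along $v$. We set $(v\wedge w)(f,h)=vf\,wh-wf\,vh$.

Take independent Wiener processes $Q_k,P_k$ and consider the Stratonovich equation

$$dx_t=b(x_t)\,dt+\sum_{k=1}^N\big(\sigma_k(x_t)\circ dQ_k+\varsigma_k(x_t)\circ dP_k\big),\qquad x_0=x, \tag{1}$$

up to its explosion time $\zeta$. Let $J_t$ be the derivative of $\phi_t:x\mapsto x_t$. The derivatives of $x_t$ with respect to the noise at a time $r\le t$ are

$$D^{Q_k}_rx_t=J_tJ_r^{-1}\sigma_k(x_r),\qquad D^{P_k}_rx_t=J_tJ_r^{-1}\varsigma_k(x_r). \tag{2}$$

For compactly supported coefficients these are the Malliavin derivatives [12, §2.3]. In general we take (2) as the definition for $t<\zeta$.

**Definition:** The *full Poisson Bracket* of $f_t=f(x_t)$ and $h_t=h(x_t)$ is

$$\Pi(d_xf_t,d_xh_t)+\frac1{\mathsf s}\sum_k\int_0^t\big(D_r^{Q_k}f_t\,D_r^{P_k}h_t-D_r^{P_k}f_t\,D_r^{Q_k}h_t\big)\,dr .$$

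The diffusion is *canonical* if, for all $f,h,x$, this almost surely equals $\{f,h\}(x_t)$ for $t<\zeta$.

Put $B=\sum_k\sigma_k\wedge\varsigma_k$. On inserting (2) and removing the common factors $J_t$, the canonical condition becomes

$$\phi_t^*\Pi=\Pi+\frac1{\mathsf s}\int_0^t\phi_r^*B\,dr. \tag{3}$$

Itô's formula for tensor fields [13, §4.9] states that

$$d(\phi_t^*\Pi)=\phi_t^*\mathscr D_b\,dt+\sum_k\big(\phi_t^*\mathscr D_{\sigma_k}\circ dQ_k+\phi_t^*\mathscr D_{\varsigma_k}\circ dP_k\big).$$

The right side of (3) has finite variation, so (3) forces the martingale integrands to vanish. At $t=0$ this gives $\mathscr D_{\sigma_k}=\mathscr D_{\varsigma_k}=0$ at every $x$. The remaining terms then give $\mathscr D_b=B/\mathsf s$. Conversely, these identities imply (3).

On $\mathbb R^{2n}$ with the standard brackets, the fields without dissipation are exactly the Hamiltonian ones. The Leibniz and Jacobi identities also give $\mathscr D_{FX_G}=-X_F\wedge X_G$. We have proved the following.

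**Theorem 1** *The diffusion (1) is canonical if and only if*

$$\mathscr D_{\sigma_k}=\mathscr D_{\varsigma_k}=0,\qquad \mathscr D_b=\mathsf s^{-1}\sum_k\sigma_k\wedge\varsigma_k .$$

*On $\mathbb R^{2n}$ this holds if and only if there are functions $K,F_k,G_k$ with*

$$\sigma_k=X_{F_k},\qquad \varsigma_k=X_{G_k},\qquad b=X_K-\mathsf s^{-1}\sum_kF_kX_{G_k}. \tag{4}$$

From now on $M=\mathbb R^{2n}$ and $\omega=\sum dq_j\wedge dp_j$, so that $i_{X_F}\omega=dF$. Hamiltonian fields are divergence-free, so the generator is

$$\mathcal L=b\cdot\nabla+\tfrac12\nabla\cdot(a\nabla),\qquad a=\sum_k\big(X_{F_k}\otimes X_{F_k}+X_{G_k}\otimes X_{G_k}\big).$$

The diffusion is *elliptic* if $a$ is positive definite at every point.

**Example 1:** Equation (4) implies $\nabla\cdot b=-\mathsf s^{-1}\sum_k\{F_k,G_k\}$, which is the condition in [8, Theorem 2]. For $n\ge2$ that condition is no longer sufficient. With no noise, $b=q_1\partial_{q_1}-q_2\partial_{q_2}$ satisfies it but does not preserve $\{q_1,p_1\}$.

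### 2.2 Gibbs States and Their Frequencies

Fix a Hamiltonian $H$ with isolated critical points, such that $H(x)\to\infty$ as $|x|\to\infty$. Fix $\beta=1/k_BT>0$ with $e^{-\beta H}$ integrable, and let $\varrho\propto e^{-\beta H}$ be the Gibbs density. As in [8], the function $K$ in (4) may differ from $H$. The probability current of $\varrho$ is $\varrho c$, where

$$c=b+\tfrac12\beta\,a\nabla H .$$

**Definition:** The Gibbs state is *stationary* if it solves the stationary Fokker–Planck equation $\nabla\cdot(\varrho c)=0$. The diffusion has *Onsager form* if $c=X_H$, that is,

$$\mathcal L=\{\cdot,H\}+\tfrac12\varrho^{-1}\nabla\cdot(\varrho\,a\nabla).$$

Onsager form is our reading of the regression hypothesis for nonlinear systems. It implies stationarity.

**Definition:** A nonconstant orbit of $X_H$ has *frequency* $2\pi/\tau$ if it has least period $\tau$, and frequency $0$ if it is not periodic. A *sheet* is a connected component of a level set of $H$ with the critical points removed. The frequency of a sheet is the infimum of the frequencies of its orbits.

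- $\Omega_O$ is the supremum of the frequencies of all orbits, and of $|\mathrm{Im}\,\mu|$ over the eigenvalues $\mu$ of the linearisations of $X_H$ at the critical points.
- When all critical points are nondegenerate, $\Omega_G$ is the supremum of the frequencies of all sheets, and of the lowest normal frequency at each local extremum of $H$.

Either may be infinite. The normal frequencies $0<\Omega_1\le\dots\le\Omega_n$ are those of Williamson's theorem [14]: at a nondegenerate extremum there are linear canonical coordinates in which $H''=\pm\sum\Omega_j(dq_j^2+dp_j^2)$.

We collect the couplings into a complex vector $Z$ with components $Z_k=F_k+iG_k$, and set

$$g_Z=\sum_k(dF_k^2+dG_k^2),\qquad \lambda_Z=\sum_k(F_k\,dG_k-G_k\,dF_k),\qquad X=-\mathsf s\beta X_H .$$

The matrix $a$ is $g_Z$ with its indices raised by $\Pi$, so ellipticity means that $g_Z$ is a Riemannian metric. We have $i_{a\nabla H}\,\omega=-i_{X_H}g_Z$. With $\chi=\sum F_kG_k-2\mathsf sK$, the formula for $b$ in (4) is therefore equivalent to

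$$i_Xg_Z=\lambda_Z+d\chi+2\mathsf s\,i_c\omega . \tag{5}$$

At a critical point of $H$ we also have

$$\nabla\cdot c=\sum_k\Lambda(X_{F_k},X_{G_k}),\qquad \Lambda(\xi,\eta)=\tfrac\beta2\big(H''(\xi,\xi)+H''(\eta,\eta)\big)-\mathsf s^{-1}\omega(\xi,\eta). \tag{6}$$

At a nondegenerate extremum, Williamson coordinates show that the quadratic form $\Lambda$ is definite if $\mathsf s\beta\Omega_1>1$, and takes both signs if $\mathsf s\beta\Omega_1<1$. At a nondegenerate saddle, $\Lambda(\xi,0)$ already takes both signs.

### 2.3 Lower Bounds on the Temperature

Write $\Gamma(f,h)=\nabla f\cdot a\nabla h$. The first result limits the dissipation along a closed orbit by the fluctuations along it. It is an isoperimetric estimate, in the spirit of Yorke's bound on periods [15]; compare also [16].

**Proposition 1** *Let $\langle\cdot\rangle$ be the time average over a periodic orbit of frequency $\Omega$. Every canonical diffusion satisfies*

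$$|\langle b\cdot\nabla H\rangle|\le\frac{\langle\Gamma(H,H)\rangle}{2\mathsf s\Omega},\qquad \langle c\cdot\nabla H\rangle\ge\frac12\Big(\beta-\frac1{\mathsf s\Omega}\Big)\langle\Gamma(H,H)\rangle .$$

*Proof:* Let a dot denote $\{\cdot,H\}$. By (4),

$$b\cdot\nabla H=-\dot K+\mathsf s^{-1}\sum_k F_k\dot G_k,\qquad \Gamma(H,H)=\sum_k(\dot F_k^2+\dot G_k^2).$$

Wirtinger's inequality $\langle(F-\langle F\rangle)^2\rangle\le\Omega^{-2}\langle\dot F^2\rangle$ gives $|\langle F\dot G\rangle|\le\langle\dot F^2+\dot G^2\rangle/2\Omega$. Summing proves the first claim. The second follows from the definition of $c$. $\square$

**Proposition 2** *Consider an elliptic canonical diffusion.*

*(a) If it has Onsager form, then $\mathsf s\beta\Omega_O\le1$.*

*(b) If $\varrho$ is stationary and the critical points are nondegenerate, then $\mathsf s\beta\Omega_G\le1$.*

*Proof:* (a) Here $c\cdot\nabla H=0$, so Proposition 1 bounds the frequency of every periodic orbit. Let $A$ be the linearisation of $X$ at a critical point. The exterior derivative of (5) at that point reads

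$$g_Z(A\xi,\eta)-g_Z(A\eta,\xi)=2\sum_k(dF_k\wedge dG_k)(\xi,\eta).$$

The right side has modulus at most $g_Z(\xi,\xi)+g_Z(\eta,\eta)$. If $\xi+i\eta$ is an eigenvector of $A$ with eigenvalue $\mu$, the left side is $-\mathrm{Im}\,\mu$ times this same positive quantity. Hence $|\mathrm{Im}\,\mu|\le1$, which is the required bound since $X=-\mathsf s\beta X_H$.

(b) Stationarity gives $\nabla\cdot c=0$ at a critical point. By (6) and ellipticity, $\Lambda$ cannot be definite there. So $\mathsf s\beta\Omega_1\le1$ at each extremum.

Now let $C$ be a sheet, with invariant Liouville measure $d\mu_C=d(\text{area})/|\nabla H|$. We claim that $\mu_C$ is finite and

$$\int_Cc\cdot\nabla H\,d\mu_C=0 \tag{7}$$

whenever $C$ is compact or $n\ge2$. By stationarity, $\varrho\,i_c\mathrm{vol}=d\gamma$ for some $(2n-2)$-form $\gamma$. As $\varrho$ is constant on $C$, the integral is a multiple of $\int_Cd\gamma$. This vanishes if $C$ is compact.

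Otherwise the closure of $C$ adds finitely many critical points. By the Morse lemma, the part of $C$ within distance $\delta$ of these has area $O(\delta^{2n-1})$, and $|\nabla H|$ is comparable to the distance. Thus $\mu_C$ is finite for $n\ge2$. Cutting $\gamma$ off at scale $\delta$ changes $\int_Cd\gamma$ by $O(\delta^{2n-2})$, so Stokes' theorem proves (7).

Suppose that $C$ has frequency greater than $1/\mathsf s\beta$. All its orbits are then periodic, so for $n=1$ it is a closed curve. Hence (7) applies for every $n$. By Proposition 1, $c\cdot\nabla H$ has a strictly positive time average on every orbit in $C$. Invariance of $\mu_C$ and dominated convergence make the integral in (7) positive, a contradiction. $\square$

For $n=1$, the last argument shows that stationarity forces $\mathsf s\beta\Omega\le1$ on every closed orbit, with no assumption on the critical points.

## 3 Thermal Models

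We now show that there are no further obstructions. Two cases are treated together.

- **Case O:** $\mathsf s\beta\Omega_O<1$.
- **Case G:** the critical points are nondegenerate and $\mathsf s\beta\Omega_G<1$.

### 3.1 Reduction to an Inequality

**Definition:** A *triple* $(Z,\chi,\gamma)$ consists of a map $Z:\mathbb R^{2n}\to\mathbb C^N$, a real function $\chi$ and a $(2n-2)$-form $\gamma$. In Case O we always take $\gamma=0$. Define $c_\gamma$ by $\varrho\,i_{c_\gamma}\mathrm{vol}=d\gamma$. The *defect* of the triple is the one-form

$$\alpha=\lambda_Z+d\chi+2\mathsf s\,i_{c_\gamma}\omega-i_Xg_Z .$$

We add triples by concatenating the $Z$'s and adding the other entries. Their defects then add. Contracting with $X$ gives

$$\alpha(X)=\sum_k\big(\mathrm{Im}(\bar Z_k\,XZ_k)-|XZ_k|^2\big)+X\chi+2\mathsf s^2\beta\;c_\gamma\cdot\nabla H, \tag{8}$$

where $\varrho\,(c_\gamma\cdot\nabla H)\,\mathrm{vol}=dH\wedge d\gamma$.

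Call a triple *admissible* if $\alpha(X)>0$ at every noncritical point, and near each critical point $\alpha=i_Xg'$ for some Riemannian metric $g'$.

We use Nash's theorem [17] in the following form: every Riemannian metric on $\mathbb R^{2n}$ equals $\sum_{l=1}^{N_0}dR_l^2$ for smooth real functions $R_l$, with $N_0$ depending only on $n$. (Maps of class $C^1$ that induce both a metric and a two-form are studied in [18].) The passage from a one-form to a metric in the next proof is familiar from the theory of geodesible flows [19].

**Proposition 3** *An admissible triple with $N$ components yields an elliptic canonical diffusion with $N+N_0$ noise pairs, for which*

$$c=X_H+c_\gamma,\qquad (\mathsf s\beta)^2\,\Gamma(H,H)=|XZ|^2+\alpha(X).$$

*Proof:* Off the critical set define

$$g'(\xi,\xi)=\frac{\alpha(\xi)^2}{\alpha(X)}+\Big|\xi-\frac{\alpha(\xi)}{\alpha(X)}X\Big|^2 .$$

This is positive definite and satisfies $i_Xg'=\alpha$. Both properties survive convex combination. A partition of unity therefore joins it to the metrics given near the critical points.

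Write the resulting global metric as $\sum dR_l^2$ and append the $R_l$ to $Z$. Being real, they leave $\lambda_Z$ unchanged, and they add $g'$ to $g_Z$. Then (5) holds with $c=c_\gamma$. Adding $H$ to $K$ adds $X_H$ to $c$. Finally, $\Gamma(H,H)$ is the squared length of $X_H$ in the enlarged metric. $\square$

Thus $\varrho$ is stationary, and in Case O the diffusion has Onsager form. It remains to construct an admissible triple.

### 3.2 Couplings Near Equilibrium Points

**Proposition 4** *Let $g$ be a Riemannian metric and $\vartheta$ a one-form. Suppose that at a point $x_*$*

$$|d\vartheta(\xi,\eta)|<g(\xi,\xi)+g(\eta,\eta)\quad\text{for all }(\xi,\eta)\ne0. \tag{9}$$

*Then near $x_*$ there are $Z$, with $3n$ components, and $\chi$ such that $\vartheta=\lambda_Z+d\chi$ and $g-g_Z$ is positive definite.*

*Proof:* Choose affine coordinates $y$, centred at $x_*$ and orthonormal there, in which

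$$d\vartheta(x_*)=2\sum_{l=1}^n\nu_l\,dy_{2l-1}\wedge dy_{2l},\qquad \nu_l\ge0.$$

By (9), each $\nu_l<1$. Begin with the components $\sqrt{\nu_l}\,(y_{2l-1}+iy_{2l})$. The form $\vartheta-\lambda_Z$ then has zero exterior derivative at $x_*$, so its first-order Taylor polynomial is exact. Call the remainder $\sum e_j\,dy_j$, where $e_j=O(|y|^2)$.

Append the components $e_j/2\delta+i\delta y_j$. They contribute $\sum\big(e_jdy_j-\frac12d(e_jy_j)\big)$ to $\lambda_Z$, so $\vartheta-\lambda_Z$ becomes exact. At $x_*$ they contribute $\delta^2g$ to $g_Z$. It suffices to take $0<\delta^2<1-\max\nu_l$. $\square$

**Proposition 5** *Near each critical point $x_*$ there is a triple with $3n$ components whose defect is $i_Xg'$, with $g'$ positive definite.*

*Proof:* It is enough to find $g$ and $\gamma$ such that $\vartheta=i_Xg-2\mathsf s\,i_{c_\gamma}\omega$ satisfies (9). Proposition 4 then gives $\alpha=i_X(g-g_Z)$.

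In Case O, the eigenvalues of the linearisation $A$ of $X$ have imaginary parts in $(-1,1)$. Put $A$ in real Jordan form and rescale the basis to make the nilpotent part small. Let $g$ be the Euclidean metric of this basis. The skew part $S$ of $A$ then has norm less than $1$. Since $d\vartheta(\xi,\eta)=2g(S\xi,\eta)$ at $x_*$, we obtain (9).

In Case G, $\Lambda$ takes both signs. Let $Z^0$ consist of the $2n$ real coordinates of $x-x_*$ and one complex-valued linear function of them. Choose this last function so that the sum in (6) vanishes.

Let $c^0$ be the field $c$ of the model (4) with couplings $Z^0$ and $K=0$. It vanishes at $x_*$, and by (6) its linear part $c^1$ is divergence-free. We may therefore choose $\gamma$ with $c_\gamma=\varrho(x_*)c^1/\varrho$, and then $c_\gamma-c^0=O(|x-x_*|^2)$.

Take $g=g_{Z^0}$. By (5), $d\vartheta=d\lambda_{Z^0}$ at $x_*$. The complex component alone satisfies the non-strict form of (9). The real components add a positive definite form to $g$ and nothing to $\lambda_{Z^0}$, so (9) holds. $\square$

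### 3.3 Couplings Along Slow Orbits

The flow $\Phi_t$ of $X$ is complete, since the energy levels are compact.

**Definition:** A *long box* is a chart $(t,y)\in(-\ell/2,\ell/2)\times D$ in which $X=\partial_t$, where $2\pi<\ell<3\pi$ and $D$ is the open unit ball of $\mathbb R^{2n-1}$. We identify $D$ with the section $t=0$, and write $D(r)$ for the concentric ball of radius $r$.

An orbit of $X_H$ with $\mathsf s\beta\Omega<1$ is either not periodic or has $X$-period greater than $2\pi$. Each of its points is therefore the centre of an arbitrarily thin long box.

The least Dirichlet eigenvalue of $(-\ell/2,\ell/2)$ is $\pi^2/\ell^2<1/4$. So there is a real function $\varphi$, compactly supported in this interval, with

$$\int\big(\tfrac14\varphi^2-\varphi'^2\big)\,dt>0 .$$

This step requires exactly $\ell>2\pi$, which is why the construction reaches the bound of Proposition 1.

Choose a compactly supported $h\ge0$ on the interval with the same integral and $h(0)>0$. For any real $\psi$ compactly supported in $D$, put

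$$Z=\psi(y)\varphi(t)e^{it/2},\qquad \chi=\psi(y)^2\int_{-\ell/2}^t\big(h-\tfrac14\varphi^2+\varphi'^2\big),\qquad\gamma=0. \tag{10}$$

These have compact support in the box. Since $\mathrm{Im}(\bar Z\,XZ)-|XZ|^2=\psi^2(\frac14\varphi^2-\varphi'^2)$, equation (8) gives

$$\alpha(X)=\psi(y)^2h(t)\ge0 .$$

We next show that infinitely many boxes can share $2n$ noise pairs. Related dimension counts are used for covers of flow spaces [20].

**Proposition 6** *Take a locally finite family of long boxes, with sections $D_1,D_2,\dots$. There is a triple with $2n$ components and $\gamma=0$, vanishing near each critical point, such that $\alpha(X)\ge0$ everywhere and $\alpha(X)>0$ somewhere on each orbit meeting $\bigcup_jD_j(\frac12)$.*

*Proof:* Fix $r\in(\frac12,1)$ and $\tau\in(3\pi,4\pi)$. Define open subsets of the sections recursively by

$$V_j=D_j(r)\setminus\Phi_{[-\tau,\tau]}\Big(\bigcup_{i<j}\overline{V_i}\Big).$$

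The parts of the boxes lying over the $V_j$ are pairwise disjoint. In box $j$, take (10) with a smooth $\psi_j\ge0$ that is positive exactly on $V_j$. Sum the resulting functions $Z$ into a single component, and sum the $\chi$'s. Disjointness excludes cross terms. So $\alpha(X)\ge0$, with strict inequality on $\bigcup V_j$.

Call an orbit *exceptional* for $(r,\tau)$ if it meets some $\partial D_j(r)$, or meets the sections at two times differing by exactly $\tau$. We claim that a non-exceptional orbit meets no $\partial V_j$.

Otherwise take the least $j$ for which it contains a point $y\in\partial V_j$. Then $y\in D_j(r)\setminus V_j$, so $y=\Phi_ty'$ with $y'\in\overline{V_i}$, $i<j$ and $|t|\le\tau$. Non-exceptionality gives $|t|<\tau$, and minimality gives $y'\in V_i$. But then $\Phi_{(-\tau,\tau)}(V_i)$ is an open neighbourhood of $y$ disjoint from $V_j$, which is impossible.

An orbit meeting $D_j(\frac12)$ meets either $V_j$ or some $\overline{V_i}$ with $i<j$. If it is non-exceptional, it therefore meets $\bigcup V_i$.

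Carry out this construction for $2n$ parameter pairs $(r_l,\tau_l)$, and add the $2n$ triples. It suffices to choose the parameters so that no orbit is exceptional for all of them.

By transversality, the times and points at which the orbit of $y\in D_j$ meets the sections are given by countably many smooth functions of $y$, each defined on an open set. Suppose an orbit is exceptional for all the pairs. Then some vector formed by picking one number from each pair lies in the image of one of countably many smooth maps from an open subset of $\mathbb R^{2n-1}$ to $\mathbb R^{2n}$. These maps do not depend on the parameters, and their images are null sets. Almost every choice of parameters therefore works. $\square$

**Proposition 7** *Let $U$ be an open neighbourhood of the critical set. There is a triple with $2n$ components, vanishing near each critical point, with $\alpha(X)\ge0$ everywhere and $\alpha(X)>0$ outside $U$.*

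*Proof:* Call two noncritical points *linked* if they lie on the same orbit in Case O, or on the same sheet in Case G. Distinct linked points are joined by an embedded arc in that orbit or sheet. Thickening the arc places them on the axis $y=0$ of a *tube*. By this we mean a product chart $(t,y)$ with $X=\partial_t$ in Case O, and $dH=dy_1$ in Case G.

By hypothesis, each $x\notin U$ is linked to the centre of a long box, which we take inside $\{|H-H(x)|<1\}$. Using a tube, every point near $x$ is linked to a point of its disc $D(\frac12)$. Finitely many boxes thus serve each compact set $\{j\le H\le j+1\}\setminus U$, for $j\in\mathbb Z$. Together they form a locally finite family.

Apply Proposition 6 and write $f=\alpha(X)$. Every $x\notin U$ is now linked to a point $x'$ with $f(x')>0$.

We next move some of this positivity to $x$. If $f(x)>0$, set $u_x=0$. Otherwise take a tube inside $\{|H-H(x)|<1\}$ with $x=(t_0,0)$ and $x'=(t_1,0)$, and set

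$$u_x(t,y)=\varepsilon\,\psi(y)\int_{-\infty}^t\big(\theta(t'-t_0)-\theta(t'-t_1)\big)\,dt'.$$

Here $\theta,\psi\ge0$ are narrow bump functions, positive at $0$. The function $u_x$ has compact support in the tube.

In Case O, add $u_x$ to $\chi$. In Case G, add $\pm u_x\,dy_2\wedge\dots\wedge dy_{2n-1}$ to $\gamma$. By (8), with the appropriate sign, $f$ changes by a positive smooth function times $\partial_tu_x$. This change is negative only close to $x'$. For small $\varepsilon>0$, the new function $f_x$ is therefore nonnegative everywhere and positive at $x$.

Choose points $x_i$, finitely many in each energy shell, so that the sets $\{f_{x_i}>0\}$ cover the complement of $U$. Make all the corresponding corrections, with positive weights $w_i$ summing to $1$. The corrections form a locally finite sum, and the result is $\alpha(X)=\sum w_if_{x_i}$. $\square$

### 3.4 Relaxation to Equilibrium

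Around the critical points choose disjoint balls of radius at most $1$. In the $i$-th ball, multiply the triple of Proposition 5 by a compactly supported cutoff equal to $1$ near the centre. The resulting triple $(Z^i,\chi^i,\gamma^i)$ has defect $i_Xg'_i$ on a smaller open ball $U_i$, with $g_i'$ positive definite.

Apply Proposition 7 with $U=\bigcup U_i$, and add the triples $(\varepsilon_iZ^i,\varepsilon_i^2\chi^i,\varepsilon_i^2\gamma^i)$. Their supports are disjoint, so they can share $3n$ components. The $i$-th can contribute negatively to $\alpha(X)$ only within a compact set outside $U$. There the contribution of Proposition 7 has a positive minimum. For small $\varepsilon_i>0$, the sum is therefore admissible, and it has $5n$ components.

To prevent explosion, replace this triple by $(mZ,m^2\chi,m^2\gamma)$. Here $m=m(H)>0$ is constant near each critical value, and these values form a discrete set. Since $XH=0$, each of $\alpha(X)$, $|XZ|^2$ and $c_\gamma\cdot\nabla H$ is multiplied by $m^2$. Admissibility is retained. Taking $m$ small enough at each energy, Proposition 3 gives a diffusion with

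$$\Gamma(H,H)+|c\cdot\nabla H|\le1 .$$

The function $v(x)=\mathbb E_x[e^{-\zeta}]$ is a smooth solution of $\mathcal Lv=v$ with $0\le v\le1$. Indeed, it is the monotone limit of the corresponding solutions on balls, and $\mathcal L$ is elliptic. Let $f=\theta(H/R)$, where now $\theta=1$ on $(-\infty,1]$, $\theta=0$ on $[2,\infty)$ and $0\le\theta\le1$. We have

$$\mathcal L=c\cdot\nabla+\tfrac12\varrho^{-1}\nabla\cdot(\varrho a\nabla),\qquad \Gamma(f^2v,v)\ge-v^2\Gamma(f,f).$$

Integrating by parts and using $\nabla\cdot(\varrho c)=0$, we find

$$\int f^2v^2\varrho=-\frac12\int\Gamma(f^2v,v)\varrho-\int fv^2(c\cdot\nabla f)\varrho\le\int\Big(\frac12\Gamma(f,f)+|c\cdot\nabla f|\Big)\varrho=O(R^{-1}).$$

Hence $v=0$, and the diffusion does not explode.

For a non-explosive diffusion with smooth coefficients, a probability density solving the stationary Fokker–Planck equation is invariant [21, Theorem 4.9.17]. Ellipticity gives strictly positive transition densities. By Doob's theorem [22], the transition laws then converge to the invariant law in total variation. Together with Proposition 2, this establishes the main result.

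**Theorem 2** *Let $H$ be a smooth Hamiltonian on $\mathbb R^{2n}$ with isolated critical points, tending to infinity at infinity. Let $T>0$ be such that $e^{-H/k_BT}$ is integrable.*

*(a) An elliptic canonical diffusion of Onsager form exists if $k_BT>\mathsf s\,\Omega_O$. None exists if $k_BT<\mathsf s\,\Omega_O$.*

*(b) Suppose that the critical points are nondegenerate. An elliptic canonical diffusion for which the Gibbs state is stationary exists if $k_BT>\mathsf s\,\Omega_G$. None exists if $k_BT<\mathsf s\,\Omega_G$.*

*In both existence statements the diffusion can be chosen so that it uses a number of noise pairs depending only on $n$, does not explode, and has a law converging in total variation to the Gibbs state from every initial point.*

If $H$ is even in $p$, part (a) can also be made to respect the Onsager–Casimir reciprocal relations. Let $\mathsf R(q,p)=(q,-p)$, which reverses $X$. If $(Z,\chi)$ solves (5) with $c=0$, so does $(\bar Z\circ\mathsf R,-\chi\circ\mathsf R)$. Combining the two solutions makes $a$ invariant under time reversal, and $\Gamma(H,H)$ remains bounded.

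### 3.5 Linear and Nonlinear Oscillators

**Example 2:** Take harmonic oscillators with frequencies $\Omega_1\le\dots\le\Omega_n$. Then $\Omega_O=\Omega_n$. Every sheet contains an orbit of the slowest mode, so $\Omega_G=\Omega_1$. In the range

$$\mathsf s\Omega_1<k_BT<\mathsf s\Omega_n,$$

elliptic symplectic noise can produce the Gibbs state, but never with Onsager form.

The linear model of [8] has $H=p^2/2m+m\Omega_1^2q^2/2$, $F=-\sqrt{\kappa\mathsf s\epsilon}\,p$ and $G=\sqrt{\kappa\mathsf s/\epsilon}\,q$, with damping rate $\kappa$. Here $\nabla\cdot c$ is constant, and by (6) it vanishes when

$$k_BT=\frac{\mathsf s}2\Big(\epsilon m\Omega_1^2+\frac1{\epsilon m}\Big).$$

One can then choose $K$ so that $c=X_H$. (The temperature printed in [8] has an extra factor $2$ in the first term.) The minimum over $\epsilon$ is $\mathsf s\Omega_1$, so this model attains the threshold. By Theorem 2, no elliptic model with nonlinear couplings or further noise pairs can go lower.

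**Example 3:** Let $H=|p|^2/2m+V(q)$ satisfy our standing assumptions, with $V''\le m\Omega_0^2$ as a quadratic form. On a periodic orbit, $w=\dot q$ has mean zero and $m\ddot w=-V''w$. Hence

$$\Omega^2\langle|w|^2\rangle\le\langle|\dot w|^2\rangle\le\Omega_0^2\langle|w|^2\rangle .$$

The linearised frequencies obey the same bound. Onsager form is thus available whenever $k_BT>\mathsf s\Omega_0$, including for multiple wells and chaotic motion. This is the exact threshold if $V''$ has the eigenvalue $m\Omega_0^2$ at some critical point.

**Example 4:** The Kerr oscillator has $H=I+I^2$ with $I=\frac12(q^2+p^2)$. Its frequencies $1+2I$ are unbounded. So its Gibbs state is stationary for *no* elliptic canonical diffusion, at *any* temperature. By the remark after Proposition 2, the same holds for $H=p^2/2m+q^4$, whose frequency grows as the fourth root of the energy.

The obstruction cannot be detected locally. For the Kerr oscillator let $\mathsf s\beta<1$, and take $g=dq^2+dp^2+W(I)\,dI^2$ with $W\ge0$. Then $d(i_Xg)=w\,dq\wedge dp$, where $w$ is independent of $W$ and equals $2\mathsf s\beta$ at the origin. Condition (9) reads

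$$|w|<2\sqrt{1+2IW},$$

and holds everywhere if $W(I)$ is large enough. By Proposition 4, the Onsager generator associated with $g$ agrees with a canonical generator near every point. Yet it is not the generator of any canonical diffusion.

Finally, adjoin a harmonic mode of frequency $\Omega_0$ to the Kerr oscillator. Then $\Omega_G\le\Omega_0$ while $\Omega_O=\infty$. The Gibbs state becomes reachable for $k_BT>\mathsf s\Omega_0$, but Onsager form fails at every temperature.

## 4 Comparison With Quantum Models

Take a GKS–Lindblad generator [23] with coupling operators $(F_k+iG_k)/\hbar$, and formally replace commutators by $i\hbar$ times Poisson Brackets. The result is (4) with $\mathsf s=\hbar/2$, up to a change of $K$. Under growth conditions on the symbols, the resulting Fokker–Planck equations approximate Lindblad evolution; see Hernández, Ranard and Riedel [24] and Galkowski, Huang and Zworski [25]. Those works start from given couplings. Theorem 2 addresses the inverse problem of finding couplings with a prescribed equilibrium. We do not claim that our couplings meet their growth conditions.

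The Onsager threshold now reads $k_BT=\frac12\hbar\Omega_O$, the zero-point energy associated with the fastest motion. For harmonic oscillators, $k_BT\ge\frac12\hbar\Omega_n$ is exactly the condition for $\varrho$ to be the Wigner function of a quantum state. Example 2 therefore shows that, without Onsager form, canonical diffusions in several degrees of freedom can relax to densities that violate the uncertainty relations.

In one degree of freedom, stationarity alone enforces an uncertainty principle. Let $\varrho$ be any positive stationary probability density of an elliptic canonical diffusion, vanishing at infinity. Put $H=-\log\varrho$ and $\beta=1$. By the remark after Proposition 2, each nonempty regular level contains a closed orbit of period at least $2\pi\mathsf s$. Sard's theorem and the coarea formula give

$$1\ge2\pi\mathsf s\int_{\min H}^\infty e^{-E}\,dE=2\pi\mathsf s\,\max\varrho .$$

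For $\mathsf s=\hbar/2$ this is the bound $\varrho\le1/\pi\hbar$ obeyed by Wigner functions.

## 5 Conclusion

Gough's linear model showed that preserving the brackets of system and noise constrains equilibrium, much as complete positivity does for the quantum oscillator [26]. In that model the Gibbs state can be recovered by adjusting the Hamiltonian. For general systems, Theorem 2 identifies the temperature below which no such adjustment, and no elliptic coupling, will succeed.

Both thresholds depend only on the isolated motion. Onsager form requires fluctuation and dissipation to balance on each closed orbit, so the fastest orbit decides. Stationarity allows currents to carry an imbalance across an energy surface, so one slow orbit on each sheet is enough away from the extrema.

Three questions remain open here. We have not decided the case of equality in general, although Example 2 shows that it can be attained. We have assumed elliptic noise. Finally, we have constructed a suitable diffusion matrix, and have not characterised all those that can occur.
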